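# Computer-Free Density Bounds for Real-Period Pinwheel Scheduling

Claude

*Autonomous unpublished manuscript*

**Abstract.** A real-period pinwheel instance lists $n$ tasks with periods $1\le a_1\le\dots\le a_n$. One task is performed per day, and for each positive integer $\ell$, any $\lceil \ell a_i\rceil$ consecutive days must contain task $i$ at least $\ell$ times. Fujiwara, Gutowski, Ouchi, and Wolff showed that density $\sum_i 1/a_i\le 5/6$ guarantees a periodic schedule of length less than $4\cdot 2^n$. Their proof uses 14 287 schedules and nine SMT checks.

We sought a simpler proof of that theorem and fell short: **the full theorem is not proved here.** We prove two parts of it by hand. First, every instance of density at most $3/4$ is schedulable; the proof needs five linear inequalities and one word of twelve letters. Second, the theorem holds, with length less than $2^n$, whenever $a_1\ge 26$.

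## 1 Introduction

Pinwheel scheduling asks how to share one unit of work per day among recurring tasks. An *instance* $A$ of *dimension* $n$ consists of real *periods* $1\le a_1\le\dots\le a_n$. A *schedule* assigns tasks to days. It is *valid* if task $i$ appears at least $\ell$ times in any $\lceil\ell a_i\rceil$ consecutive days, for all $i$ and all positive integers $\ell$. An instance with a valid schedule is *schedulable*.

We describe instances by their *task densities* $d_i=1/a_i$, so that $d_1\ge\dots\ge d_n$. We also allow dummy tasks of density $0$, which impose no condition. The *density* and the *potential* of $A$ are
$$\mathrm D(A)=d_1+\dots+d_n,\qquad \mathrm P(A)=d_1+\dots+d_{n-1}.$$

Tasks with periods $2$ and $3$ leave no room for a third task, so no density bound above $5/6$ can guarantee schedulability. For integer periods, Chan and Chin [2, 3] proved the bounds $2/3$ and $7/10$ and conjectured $5/6$. Fishburn and Lagarias [4] reached $3/4$. Kawamura [10] proved the conjecture with a computer search, introducing real periods as a tool, and left a human-readable proof as a challenge. Fujiwara, Miyagi, and Ouchi [6] conjectured the same bound for real periods. This is now a theorem, again with a computer-assisted proof.

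**Theorem 1 (Fujiwara, Gutowski, Ouchi, and Wolff [5]).** *Every instance of dimension $n$ and density at most $5/6$ has a valid periodic schedule of length less than $4\cdot2^n$.*

We do not use Theorem 1 or any other computer-assisted result. We prove the following two statements from first principles.

**Theorem 2.** *Every instance with $\mathrm D(A)\le 3/4$ is schedulable. If $\mathrm D(A)\le\frac34(1-\varepsilon)$ with $\varepsilon>0$, then $A$ has a valid periodic schedule of length less than $2^{\max\{n,5\}}/\varepsilon$.*

**Theorem 3.** *Every instance with $\mathrm D(A)\le \frac89-\frac{10}{7a_1}$ is schedulable. If $a_1\ge26$ and $\mathrm D(A)\le5/6$, then $A$ has a valid periodic schedule of length less than $2^n$.*

Thus Theorem 3 gives the entire conclusion of Theorem 1 when $a_1\ge26$. When $a_1<26$, we miss the densities in $(3/4,5/6]$, and our length bound is weaker than that of Theorem 1.

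Three lemmas carry the proofs. The first concerns *folding*, which replaces the two smallest densities $d_{n-1}\ge d_n$ by the single density $2d_{n-1}$ and sorts the result.

**Lemma 4 (Kawamura [10]; see also [5, 7]).** *If $A'$ is the fold of $A$, then*
$$\mathrm D(A')=\mathrm P(A)+d_{n-1}\qquad\text{and}\qquad \mathrm P(A')\le \mathrm P(A).$$
*Any valid schedule for $A'$ yields one for $A$. A periodic schedule stays periodic, and its length at most doubles.*

**Lemma 5.** *Every instance of dimension $5$ and potential at most $3/4$ is schedulable.*

**Lemma 6.** *Let $x,y,z\in(0,1]$ with $y\ge z$. Suppose that an instance has $m_1$, $m_2$, and $m_3$ tasks of densities $x$, $y$, and $z$, respectively, and no others, and that*
$$m_1x+m_2y+m_3z+y\le1-\sigma$$
*for some $\sigma\ge0$. Then it is schedulable. If $\sigma>0$, it has a valid periodic schedule of length less than $\bigl(\frac1x+\frac1{yz}\bigr)/\sigma$.*

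For Theorem 2, we fold down to five tasks and apply Lemma 5. For Theorem 3, we round the densities up to a geometric grid of ratio $2^{1/3}$. Folding then leaves only three values, and Lemma 6 applies.

**Related work.** The problem is due to Holte, Mok, Rosier, Tulchinsky, and Varvel [8]. The closest predecessor of Theorem 2 is the result of Fishburn and Lagarias [4], which has the same constant for integer periods. For real periods, Fujiwara, Miyagi, and Ouchi [6] proved the $5/6$-bound when there are at most three distinct periods.

The closest predecessor of Theorem 3 is the sufficient condition
$$\mathrm D(A)\le 1-\frac{1+\ln2}{1+\sqrt{a_1}}-\frac{3}{2a_1}$$
of Kawamura, Kobayashi, and Kusano [11]. It covers density $5/6$ once $a_1>103$, and it is better than ours for very large $a_1$.

The authors of [5] also report AI-assisted proofs of the real-period bound by Fetik and by the Nuntiatio Collective. We know these only through that report.

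**Attribution.** Folding comes from Gąsieniec, Smith, and Wild [7] and Kawamura [10]. The potential is Kawamura's, and the plan of folding to a fixed dimension under a potential bound is taken from [5]. Scheduling two density classes at total density $1$ is due to Holte, Rosier, Tulchinsky, and Varvel [9] for integer periods and to Kawamura [10] for real ones. We reprove these tools.

Rounding periods to a few families closed under doubling goes back to Chan and Chin [2, 3]. Averaging over the offset of a geometric grid is a standard device, familiar from Roundy's work on lot sizing [12]. The spare slot in Lemma 6 is in the spirit of Baruah and Lin [1], who proved the $5/6$-bound when every period occurs at least five times.

**Organization.** Section 2 treats folding, and Section 3 treats instances with two or three density classes. Sections 4 and 5 prove Theorems 2 and 3.

## 2 Dimension Reduction

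We index days by $\mathbb Z$; restricting to positive days gives a one-sided schedule. We allow idle days. These, and the days of dummy tasks, can be handed to task $1$ at the end.

A set $T$ of days *serves* density $d$ if any $h$ consecutive days include at least $\lfloor dh\rfloor$ days of $T$. For integers $h$ and $\ell$, the conditions $h\ge\lceil \ell/d\rceil$ and $\ell\le\lfloor dh\rfloor$ are equivalent. Hence a schedule is valid exactly when the days of each task serve its density. A set that serves $d$ also serves every smaller density.

The identity $\lfloor\lfloor dh\rfloor/k\rfloor=\lfloor dh/k\rfloor$ for positive integers $k$ gives a *thinning rule*:

> If $T$ serves $d$, and $U\subseteq T$ contains at least one of any $k$ consecutive elements of $T$, then $U$ serves $d/k$.

**Proof of Lemma 4.** The density of $A'$ is $d_1+\dots+d_{n-2}+2d_{n-1}=\mathrm P(A)+d_{n-1}$. Every task density in $A'$ is at least $d_{n-1}$, so $\mathrm P(A')\le\mathrm D(A')-d_{n-1}=\mathrm P(A)$.

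Given a valid schedule for $A'$, hand the days of the new task alternately to the two tasks it replaced. By the thinning rule, both resulting sets serve $d_{n-1}$, and hence also $d_n$. If the schedule had period $L$, the new one has period $2L$. ∎

## 3 Two and Three Density Classes

For $\alpha\in[0,1]$, consider the Beatty set
$$T_\alpha=\{\tau\in\mathbb Z:\lfloor\alpha(\tau+1)\rfloor>\lfloor\alpha\tau\rfloor\}.$$
Among the $h$ days starting at $\tau$, exactly $\lfloor\alpha(\tau+h)\rfloor-\lfloor\alpha\tau\rfloor$ belong to $T_\alpha$. This number is $\lfloor\alpha h\rfloor$ or $\lceil\alpha h\rceil$. So $T_\alpha$ serves $\alpha$, and its complement serves $1-\alpha$. If $\alpha=K/L$ with integers $K$ and $L$, then $T_\alpha$ has period $L$ and contains $K$ days per period.

A *word* is a nonempty finite sequence of tasks and idle days. A task has *gap at most $k$* in a word if it appears among any $k$ consecutive letters when the word is repeated forever.

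**Lemma 7.** *Let $v$ and $w$ be words with no common task. Let $\alpha,\beta,\sigma\ge0$ satisfy $0<\alpha+\beta\le1-\sigma$. There is a schedule in which each task of gap at most $k$ in $v$ is served at density $\alpha/k$, and each task of gap at most $k$ in $w$ is served at density $\beta/k$. If $\sigma>0$, the schedule can be chosen periodic, of length less than $(|v|+|w|)/\sigma$.*

**Proof.** Repeat $v$ along $T_\alpha$ and $w$ along its complement. The thinning rule gives the stated densities.

For $\sigma>0$, put $N=(|v|+|w|)/\sigma$. Round $N\alpha$ up to a multiple $K$ of $|v|$, and round $N\beta$ up to a multiple $M$ of $|w|$. Then
$$K+M<N(1-\sigma)+|v|+|w|=N.$$
Thus $\alpha'=K/(K+M)$ satisfies $\alpha'\ge\alpha$ and $1-\alpha'\ge\beta$, and we may use $T_{\alpha'}$ in place of $T_\alpha$. In $K+M$ days, both words are completed a whole number of times, so the schedule has period $K+M$. ∎

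Taking for $v$ and $w$ words that list each of their tasks once, we obtain the following test.

**Corollary 8.** *Suppose that the tasks form two classes, one with $k\ge1$ tasks of density at most $x$ and one with $m\ge1$ tasks of density at most $y$. If $0<kx+my\le1-\sigma$ with $\sigma\ge0$, the instance is schedulable. If $\sigma>0$, it has a valid periodic schedule of length less than $(k+m)/\sigma$.*

For three classes, we interleave twice. The extra term $y$ in Lemma 6 pays for making the inner periods integers.

**Proof of Lemma 6.** Put $\beta=m_2y+m_3z+y$ and define the positive integers $Y=\lfloor\beta/y\rfloor$ and $Z=\lfloor\beta/z\rfloor$. We have $Yy>\beta-y$ and $Zz>\beta-z\ge\beta-y$. Unless $m_2=m_3=0$, this gives
$$\frac{m_2}{Y}+\frac{m_3}{Z}\le\frac{m_2y+m_3z}{\beta-y}=1.$$
If $m_2=m_3=0$, the left side is $0$.

Cycle through the second class along $T_{m_2/Y}$ and through the third class along its complement, leaving days idle if a class is empty. This schedule repeats a word $w$ of length $Y\max\{m_3,1\}\le1/(yz)$. By the thinning rule, tasks of the second class have gap at most $Y$ in $w$, and tasks of the third class have gap at most $Z$.

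Let $v$ list the first class, or be a single idle day if $m_1=0$. Then $|v|\le1/x$. Apply Lemma 7 with $\alpha=m_1x$ and $\beta$ as above. The three classes are served at densities $x$, $\beta/Y\ge y$, and $\beta/Z\ge z$, and the length bound follows. ∎

## 4 The 3/4-Bound

Besides Corollary 8, we need one explicit word:
$$\mathtt{ABCABDACBACD}.$$
When it is repeated, $\mathtt A$ occurs every third day and $\mathtt D$ every sixth day. The distances between successive occurrences of $\mathtt B$ run cyclically through $3,4,5$, and the same holds for $\mathtt C$. Any $\ell$ successive distances therefore sum to at most $4\ell+1$. A task of density less than $1/4$ needs $\ell$ occurrences only in blocks of at least $4\ell+1$ days. So the word is valid for densities $(p,q,r,s)$ whenever
$$p\le\tfrac13,\qquad q<\tfrac14,\qquad r<\tfrac14,\qquad s\le\tfrac16.\tag{W}$$

**Proof of Lemma 5.** Let $A$ have densities $x_1\ge\dots\ge x_5$, not all zero. Let its fold $A'$ have densities $p\ge q\ge r\ge s$. One of these is the new density $f=2x_4$. Folding again gives $A''$, with densities $p$, $q$, and $2r$ in some order. By Lemma 4,
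$$p+q+r\le\tfrac34\qquad\text{and}\qquad p+q+r+s-\tfrac f2\le\tfrac34,\tag{$*$}$$
and it suffices to schedule any one of $A$, $A'$, and $A''$.

We try (W) on $A'$, and we try Corollary 8 in the five ways listed below. Suppose that all six tests fail.

| | Instance | First class | Second class | Failure means |
|---|---|---|---|---|
| (1) | $A'$ | $p$ | $q,r,s$ | $p+3q>1$ |
| (2) | $A'$ | $p,q$ | $r,s$ | $p+r>1/2$ |
| (3) | $A''$ | $p$ | $q,2r$ | $p+2\max\{q,2r\}>1$ |
| (4) | $A''$ | $q$ | $p,2r$ | $q+2\max\{p,2r\}>1$ |
| (5) | $A$ | $x_1,x_2$ | $x_3,x_4,x_5$ | $2x_1+3x_3>1$ |

*Step 1: both maxima equal $2r$.* If $q\ge2r$, then (2) and (3) give
$$2(p+q+r)\ge(p+r)+(p+2q)>\tfrac32,$$
contrary to $(*)$. So (3) reads $p+4r>1$. If $p\ge2r$, then (1), (3), and (4) give
$$4(p+q+r)=(p+3q)+(p+4r)+(q+2p)>3,$$
again contrary to $(*)$. So (4) reads
$$q+4r>1.\tag{6}$$

*Step 2: $s>1/6$.* From (2) and $(*)$ we get $r\le q<1/4$. From $(*)$, (1), and (6) we get
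$$3\ge4(p+q+r)=3p+(p+3q)+(q+4r)>3p+2,$$
so $p<1/3$. The first three conditions of (W) hold, and so the fourth must fail.

*Step 3: the new density is the largest.* If $f\le q$, then $(*)$, (2), and $q\ge s>1/6$ give
$$\tfrac34\ge(p+r)+s+\tfrac q2>\tfrac12+\tfrac16+\tfrac1{12}=\tfrac34,$$
which is impossible. Hence $f=p$ and $(x_1,x_2,x_3)=(q,r,s)$.

*Step 4: the contradiction.* Now (5) reads $2q+3s>1$. Also, (6) and $q\ge r$ imply $q>1/5$. Using $(*)$, (2), (5), and (6), we obtain
$$\frac34\ge\frac{p+r}2+\frac r2+q+s>\frac14+\frac{1-q}8+q+\frac{1-2q}3=\frac{17+5q}{24}>\frac34.$$
Therefore one of the six tests succeeds. ∎

**Proof of Theorem 2.** Add dummy tasks until the dimension is $n'=\max\{n,5\}$, and fold until five tasks remain. The potential starts at most $3/4$ and never increases. Lemmas 4 and 5 give a valid schedule.

If $\mathrm D(A)\le\frac34(1-\varepsilon)$, run this argument on the densities $d_i/(1-\varepsilon)$. Some test succeeds on a folded instance of dimension $j\in\{3,4,5\}$. Folding commutes with scaling. For the original densities, we can therefore use either the twelve-letter word, with $j=4$, or Corollary 8 with $\sigma=\varepsilon$. In both cases the length is less than $2^j/\varepsilon$. Undoing the $n'-j$ folds multiplies it by at most $2^{n'-j}$. ∎

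## 5 Periods at Least 26

Put $\lambda=2^{1/3}$. We use two numerical facts:
$$\kappa:=\int_0^1\lambda^u\,du=\frac{3(\lambda-1)}{\ln2}<\frac98,\qquad \lambda^{-1}+\lambda^{-2}=\frac{\lambda^2+\lambda}2<\frac{10}7.$$
Both follow from $\lambda<1.259925$ and $\ln2>0.69314$.

**Lemma 9.** *Let $A$ have positive task densities, all at most $\theta$. There is a number $t\in[\theta,\lambda\theta)$ such that raising densities and folding turns $A$ into an instance $B$ whose task densities lie in $\{t,y,z\}$, where $y=t/\lambda$ and $z=t/\lambda^2$, and which satisfies*
$$\mathrm D(B)+y\le\tfrac98\bigl(\mathrm D(A)+\tfrac{10}7\theta\bigr).$$

**Proof.** Let $t=\theta\lambda^U$, with $U$ uniform in $[0,1)$. Round each $d_i$ up to the nearest value $\hat d_i$ in the grid $\{t\lambda^{-k}:k=0,1,2,\dots\}$, and call the resulting instance $\hat A$.

The number $\log_\lambda(\hat d_i/d_i)$ is the fractional part of $U+\log_\lambda(\theta/d_i)$, so it is uniform in $[0,1)$. Thus $\mathbb E[\hat d_i]=\kappa d_i$, and also $\mathbb E[t]=\kappa\theta$. By linearity of expectation, we can fix $t$ so that
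$$\mathrm D(\hat A)+y+z\le\kappa\bigl(\mathrm D(A)+(\lambda^{-1}+\lambda^{-2})\theta\bigr)\le\tfrac98\bigl(\mathrm D(A)+\tfrac{10}7\theta\bigr).$$

Starting from $\hat A$, fold as long as at least two tasks have density at most $t/2$. Since $\lambda^3=2$, each new density lies on the grid and is at most $t$. By Lemma 4, the potential stays at most $\mathrm D(\hat A)$. If one task of density at most $t/2$ remains at the end, raise its density to $z$. The resulting instance $B$ has all its task densities in $\{t,y,z\}$.

It remains to show that $\mathrm D(B)\le\mathrm D(\hat A)+z$. There are three cases.

- If we raised a last task to $z$, the densities of the other tasks sum to the potential, which is at most $\mathrm D(\hat A)$.
- If we did not, but some fold took place, Lemma 4 applied to the last fold gives $\mathrm D(B)\le\mathrm D(\hat A)+t/2$, and $t/2<z$.
- Otherwise $B=\hat A$. ∎

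**Proof of Theorem 3.** For the first assertion, apply Lemma 9 with $\theta=1/a_1$. The hypothesis gives $\mathrm D(B)+y\le1$. It also forces $\theta<28/45$, so $t<1$. Lemma 6, with $x=t$ and $\sigma=0$, shows that $B$ is schedulable, and hence so is $A$.

For the second assertion, take $\theta=1/26$. Then
$$\mathrm D(B)+y\le\frac98\left(\frac56+\frac5{91}\right)=1-\frac1{1456}.$$
Let $j$ be the dimension of $B$. We claim that $B$ has a valid periodic schedule of length less than $2^j$.

If $j\le20$, cycle through the $j$ tasks. This is valid because $t<\lambda/26<1/20$.

If $j\ge21$, apply Lemma 6 with $x=t$ and $\sigma=1/1456$. Since $t\ge1/26$ and $yz=t^2/2$, the length is less than
$$1456\,(26+2\cdot26^2)=2\,006\,368<2^{21}\le2^j.$$

Undoing the $n-j$ folds gives a valid periodic schedule for $A$ of length less than $2^n$. ∎

**Use of AI.** This paper was written by an AI model. No program was run to find or check its proofs.

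## 6 Discussion

Each argument has a definite limit. For small $\varepsilon>0$, the densities $(\frac12+\varepsilon,\frac14,\varepsilon)$ fail all six tests of Section 4, so a larger constant requires further schedules. The bound $\frac89-\frac{10}{7a_1}$ is below $5/6$ when $a_1\le25$.

A computer-free proof of Theorem 1 must still handle the instances with $a_1<26$ and $3/4<\mathrm D(A)\le5/6$. These include the instances close to the extremal ones with periods $(2,3)$ and $(3,4,4)$. It must also obtain the length bound $4\cdot2^n$ for $a_1<26$. We leave both problems open.
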